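\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\aff}{aff}

\title{Reconstructing almost simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-polytope whose vertices all have degree $d$ is determined by its graph. We extend this theorem of Blind and Mani to \emph{almost simple} polytopes, those whose vertices have degree $d$ or $d+1$. Every such polytope is determined by its graph together with the number of facets containing each edge, and its facets can be found from these data in polynomial time. The numbers cannot be omitted in general.

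The graph alone is enough when every nonsimple vertex, with at most two arbitrary exceptions, has degree $d+1$ and at least four simple neighbours. This contains the known theorems on polytopes with two nonsimple vertices and on polytopes with excess less than $d$, and it puts no bound on the number of nonsimple vertices. It follows that an almost simple $d$-polytope is determined by its graph unless some $d$ nonsimple vertices induce a connected subgraph, and here the number $d$ is best possible.
\end{abstract}

\maketitle

\section{Introduction and summary}

The vertices and edges of a polytope $P$ form its \emph{graph}. Throughout, $P$ and $Q$ are polytopes of the same dimension $d\ge3$. When their graphs are isomorphic, we fix any isomorphism and use it to identify their vertex sets. They then have the \emph{same faces} if a set of vertices is the vertex set of a face of $P$ exactly when it is the vertex set of a face of $Q$. We say that $P$ is \emph{determined} by some data if every $d$-polytope with the same data has the same faces as $P$. We write $N(v)$ for the set of neighbours of a vertex $v$, and we identify $N(v)$ with the vertex set of the vertex figure $P/v$.

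A vertex of degree $d$ is \emph{simple}, and so is a polytope having only such vertices. Blind and Mani \cite{BM} proved that simple polytopes are determined by their graphs. Kalai \cite{Kal} found a short proof, and Friedman \cite{Fri} a polynomial algorithm. The natural next question is how far one may move away from simplicity. Two answers are collected below; the \emph{excess} of a polytope is the sum of $\deg v-d$ over its vertices.

\begin{theorem}\label{thm:known}
A $d$-polytope is determined by its graph if
\begin{enumerate}[(i)]
\item it has at most two nonsimple vertices \cite{Doo,DNPUY}, or
\item its excess is at most $d-1$ \cite[Sec.~4]{PUY}.
\end{enumerate}
\end{theorem}

Pineda-Villavicencio, Ugon and Yost \cite{PUY} also treat certain polytopes with few vertices. In all these results the number of nonsimple vertices is less than $d$, however large the polytope may be. Families with many nonsimple vertices have been handled by comparing members of the family only with each other, as was done recently for slices of cubes \cite{BCGMP}. For an arbitrary polytope, Joswig \cite[Thm.~2.3]{Jos} showed that it is enough to know the graph and all the vertex figures, each with its vertices labelled by the edges of the graph.

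Here we restrict each degree separately, and allow any number of vertices to be nonsimple. Following Blind and Blind \cite{BB}, call a $d$-polytope \emph{almost simple} if no vertex has degree greater than $d+1$. This is a large class. For example, it contains the projection along a line of any simple $(d+1)$-polytope, because each tangent cone at a vertex of the projection is the image of a cone with $d+1$ generators.

As noted in \cite[Sec.~5]{DNPUY}, almost simple polytopes need not be determined by their graphs. For $d\ge4$, the complete graph $K_{d+2}$ with one edge deleted belongs both to the bipyramid over a $(d-1)$-simplex and to the pyramid over the corresponding bipyramid of dimension $d-1$. We refer to these two polytopes as \emph{Perles' pair} \cite[Sec.~12.3]{Gru}. Another example is the graph of the $5$-cube, which is the graph of two inequivalent $4$-polytopes \cite{JZ}.

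Define the \emph{valence} of an edge to be the number of facets containing it. An edge with a simple end has valence $d-1$, so valences add nothing to the graph of a simple polytope. Our main result says that they account for all the ambiguity among almost simple polytopes.

\begin{theorem*}
Every almost simple $d$-polytope is determined by its graph and the valences of its edges. Its facets can be computed from these data in polynomial time.
\end{theorem*}

Dually, a $d$-polytope whose facets each have at most $d+1$ ridges is determined by its facet-ridge graph and the number of vertices in each ridge. This applies, in particular, to the hyperplane sections of simplicial polytopes.

In \S2 we examine a vertex of degree $d+1$. Its vertex figure is described by two disjoint sets of neighbours, and the valences reveal these sets unless they have the same size. There are two such cases, and they need different treatment. For sets of size at least three, we prove by a convexity argument that the ambiguity cannot persist from vertex to vertex.

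Sets of size two are the subject of \S3. There we do not even know which pairs of edges span $2$-faces. We count sinks as Kalai did, working with $2$-faces as in \cite{JKK}. The new point is that the count does not require the two polytopes to have the same vertex figures. An inequality at each vertex is enough, and the inequality holds because a line cuts a convex polygon in the least number of edges that any cycle allows. The main theorem is proved in \S4.

In \S5 we dispense with the valences. The graph alone determines a $d$-polytope if all but at most two of its nonsimple vertices have degree $d+1$ and at least four simple neighbours (Theorem~\ref{thm:graph}). Both parts of Theorem~\ref{thm:known} are special cases. For almost simple polytopes we obtain a sharp local version of Theorem~\ref{thm:known}(ii): the bound $d-1$ on the excess need only hold on each connected set of nonsimple vertices.

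It is conjectured in \cite{PUY} that every $d$-polytope with at most $d-2$ nonsimple vertices is determined by its graph. We do not settle that conjecture, which allows three or more vertices of arbitrary degree; Remark~\ref{rmk:prism} shows where our count stops. The first cases beyond our own results are the following.

\begin{question}
Is a $d$-polytope of maximum degree $d+2$ determined by its graph and the valences of its edges? Can four be replaced by three in Theorem~\ref{thm:graph}?
\end{question}

\section{Vertices of degree $d+1$}

Call a pair $\{x,y\}\subseteq N(v)$ a \emph{corner} of $P$ at $v$ if some $2$-face contains the edges $vx$ and $vy$. That $2$-face is then unique. The corners at $v$ are the edges of $P/v$.

Let $v$ have degree $d+1$. The vectors $x-v$ with $x\in N(v)$ span $\mathbb R^d$, so up to scaling they satisfy exactly one linear relation. Write it as
\begin{equation}\label{eq:relation}
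\sum_{x\in A}\lambda_x(x-v)=\sum_{y\in B}\lambda_y(y-v),
\end{equation}
where $A$ and $B$ are disjoint and all the coefficients are positive. These vectors generate the extreme rays of a pointed cone, so $|A|,|B|\ge2$. We call $A$ and $B$ the \emph{classes} at $v$, and we call the remaining neighbours \emph{free}. The next lemma is the standard description of $(d-1)$-polytopes with $d+1$ vertices \cite[Sec.~6.1]{Gru}, in the form we need.

\begin{lemma}\label{lem:classes}
Let $v$ be a vertex of degree $d+1$ whose classes $A$ and $B$ have sizes $a$ and $b$.
\begin{enumerate}[(i)]
\item A subset of $N(v)$ is the set of neighbours omitted by some face through $v$ if and only if it meets both classes or neither. In particular, the sets omitted by the facets through $v$ are the pairs $\{x,y\}$ with $x\in A$ and $y\in B$, and the singletons consisting of a free neighbour.
\item A pair of neighbours is a corner if and only if it is not a class.
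\item The valence of $vx$ exceeds $d-1$ by $(a-2)(b-1)$ if $x\in A$, by $(a-1)(b-2)$ if $x\in B$, and by $(a-1)(b-1)$ if $x$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear function can take prescribed values $t_x$ on the vectors $x-v$ precisely when $\sum_{x\in A}\lambda_xt_x=\sum_{y\in B}\lambda_yt_y$. The sets omitted by faces through $v$ are the supports of the nonnegative solutions, and the facets correspond to the minimal nonempty supports. This gives (i), and (ii) is a special case. There are $ab+(d+1-a-b)$ facets through $v$. A member of $A$ is omitted by $b$ of them, a member of $B$ by $a$ of them, and a free neighbour by one. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:valences}
The valences of the edges at a vertex of degree $d+1$ determine whether its classes have the same size. If they do not, the valences determine the two classes. If they do, the valences determine their union.
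\end{lemma}

\begin{proof}
Assume that $a\le b$. Let $d-1+\mu$ be the least valence at the vertex, and let $r$ be the number of edges attaining it. If $a<b$, the three values in Lemma~\ref{lem:classes}(iii) are strictly increasing. So the least valence identifies $A$, the next identifies $B$, and
\[r=a,\qquad \mu=(a-2)(b-1)\ge r(r-2).\]
If $a=b$, the least valence identifies $A\cup B$, and
\[r=2a,\qquad \mu=(a-2)(a-1)<r(r-2).\]
Comparing $\mu$ with $r(r-2)$ therefore tells the two cases apart.
\end{proof}

Call a vertex \emph{balanced} if it has degree $d+1$ and its classes have the same size $a\ge3$. The classes at a balanced vertex can be seen from any neighbour belonging to one of them, as follows.

\begin{lemma}\label{lem:edge}
Let $P$ be almost simple, let $v$ be a balanced vertex with classes $A$ and $B$, and let $x\in A$.
\begin{enumerate}[(i)]
\item The $2$-faces through $vx$ define a bijection $\varphi\colon N(v)\setminus\{x\}\to N(x)\setminus\{v\}$. The classes at $v$ are determined by $\varphi$ and the classes at $x$.
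\item If $x$ is also balanced, its classes are $\varphi(A\setminus\{x\})\cup\{v\}$ and $\varphi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classes}(ii), each $u\in N(v)\setminus\{x\}$ lies in a $2$-face with $vx$. Let $\varphi(u)$ be the neighbour of $x$, other than $v$, in this $2$-face. The map $\varphi$ is injective and its domain has $d$ elements. So $x$ has degree $d+1$ and $\varphi$ is bijective. A facet through $vx$ contains $u$ exactly when it contains the whole $2$-face, and hence exactly when it contains $\varphi(u)$.

Consider the pairs of neighbours of $v$ omitted by facets through $vx$. They are the edges of a complete bipartite graph with parts $A\setminus\{x\}$ and $B$, and these parts have different sizes. This graph therefore determines $A$ and $B$. Its image under $\varphi$ consists of the pairs of neighbours of $x$ omitted by the same facets, and so is determined by the classes at $x$. This proves (i).

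The parts of the image are the classes at $x$, with $v$ removed if it lies in one of them. If $x$ is balanced, the parts can differ in size only if $v$ was removed from the smaller one. This proves (ii).
\end{proof}

We now show that information passed along edges in this way always reaches every balanced vertex. The condition $a\ge3$ in the definition matters: at every vertex of an octahedron there are two classes of size two.

\begin{proposition}\label{prop:escape}
Let $U$ be a nonempty set of balanced vertices in an almost simple polytope $P$. Then some class at some vertex of $U$ contains a vertex outside $U$.
\end{proposition}

\begin{proof}
We begin with an observation about one vertex $v\in U$, with classes $A$ and $B$ of size $a$. Fix $y\in B$. The vectors $x-v$ with $x\in A\cup\{y\}$ are linearly independent. We claim that
\begin{equation}\label{eq:cone}
p=v+\sum_{x\in A}\alpha_x(x-v)+\beta(y-v)\in P\quad\Longrightarrow\quad \alpha_x\ge0\text{ for all }x\in A.
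\end{equation}
Indeed, $p-v$ is also a nonnegative combination of the edge vectors at $v$. The two expressions differ by a multiple of \eqref{eq:relation}. So for some real $t$, the nonnegative one has coefficient $\alpha_x+t\lambda_x$ at $x\in A$, and coefficient $-t\lambda_{y'}$ at $y'\in B\setminus\{y\}$. Hence $t\le0$ and $\alpha_x\ge0$.

Now suppose that all the classes at vertices of $U$ are contained in $U$. For $v\in U$ and a class $A$ at $v$, call the polytope
\[S(v,A)=P\cap\aff(\{v\}\cup A)\]
a \emph{leaf}. By \eqref{eq:cone} with $\beta=0$, the edges of this leaf at $v$ are exactly the edges $vx$ of $P$ with $x\in A$. Each such $x$ lies in $U$. By Lemma~\ref{lem:edge}(ii), the set $A'=\varphi(A\setminus\{x\})\cup\{v\}$ is a class at $x$. Moreover $S(x,A')=S(v,A)$, since both flats are spanned by the same $a-1$ two-dimensional faces through $vx$. The graph of a polytope is connected, so we have shown the following. Every edge of a leaf $S$ is an edge of $P$, every vertex $u$ of $S$ lies in $U$, and $S=S(u,A_u)$ for one of the classes $A_u$ at $u$.

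Choose a linear function $f$ taking distinct values on the vertices of $P$, and then a leaf $S$ on which the maximum of $f$ is as small as possible. Let this maximum be attained at $v$, and write $S=S(v,A)$. Then $f(x)<f(v)$ for all $x\in A$. By \eqref{eq:relation}, there is a vertex $y$ in the other class with $f(y)<f(v)$.

Apply Lemma~\ref{lem:edge}(ii) to the edge $vy$. It shows that the image of $A$ under the bijection for this edge is a class at $y$. Let $S'$ be the corresponding leaf. It lies in the span of the $2$-faces with corners $\{x,y\}$ at $v$, where $x\in A$. So $S$ and $S'$ both lie in the $(a+1)$-dimensional flat $E=\aff(\{v,y\}\cup A)$. We use the coordinates $(\alpha,\beta)$ of \eqref{eq:cone} on $E$.

Suppose that $\beta\le0$ at some vertex of $S'$. As $\beta=1$ at $y$, some edge $e$ of $S'$ contains a point with $\beta=0$, that is, a point of $S$. Since $e$ is a face of $P$, the set $e\cap S$ is a face of $S$, and so contains a vertex $u$ of $S$. Being a vertex of $P$, the point $u$ is an end of $e$, and hence a vertex of $S'$. The leaves $S$ and $S'$ are distinct because $y\notin S$, so they correspond to the two different classes at $u$. Together they therefore span a flat of dimension $2a-1$. This is impossible inside $E$, because $a\ge3$.

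Thus every vertex $p$ of $S'$ has $\beta>0$, and it has $\alpha_x\ge0$ by \eqref{eq:cone}. Consequently $f(p)<f(v)$ for all these vertices, contrary to the choice of $S$.
\end{proof}

\section{Recovering the $2$-faces}

In this section $P$ and $Q$ are any two $d$-polytopes with the same graph. No bound on the degrees is assumed.

Call a nonsimple vertex $v$ \emph{polygonal} if $P/v$ is a $(d-3)$-fold pyramid over a polygon. Its \emph{base} is the set of neighbours which are vertices of that polygon. The corners inside the base form a cycle through all its members, and every pair of neighbours not contained in the base is a corner. For example, a vertex of degree $d+1$ with two classes of size two is polygonal, and its base is the union of the classes.

Say that a vertex is \emph{tame} if $P$ and $Q$ have the same corners at it, or if it is polygonal in both with the same base. In the second case the two cyclic orders of the base may be unrelated. Simple vertices are tame.

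A \emph{sweep} of $P$ is an ordering of its vertices by increasing values of $g/h$, where $g$ and $h$ are affine functions, $h$ is positive on $P$, and $g/h$ takes distinct values on the vertices. Given any ordering of the vertices, a \emph{peak} of a cycle in the graph is a vertex which comes later than both of its neighbours on the cycle. Every cycle has a peak. The following facts are routine; compare \cite[Lem.~4.3]{DNPUY}.

\begin{lemma}\label{lem:sweep}
Sweeps of $P$ have the following properties.
\begin{enumerate}[(i)]
\item In any sweep, every $2$-face of $P$ has exactly one peak.
\item In any sweep, the members of the base of a polygonal vertex $v$ which precede $v$ are consecutive on the polygon.
\item Let $F_1\subset\dots\subset F_r$ be nonempty proper faces. There is a sweep in which the vertex set of each $F_i$ is an initial segment. Given a vertex $q\notin F_r$, we may also require $q$ to be last.
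\end{enumerate}
\end{lemma}

\begin{proof}
The vertices with $g/h<t$ are those where the affine function $g-th$ is negative. The vertices of a convex polygon at which an affine function is negative are consecutive. Applied to a $2$-face for all $t$, this proves (i). For (ii), take $t=g(v)/h(v)$. Then $g-th$ vanishes at $v$, so it has the same sign at a neighbour of $v$ as at the corresponding vertex of $P/v$.

For a face $F$, let $\ell_F$ be an affine function which is zero on $F$ and positive on the rest of $P$. Put
\[g=\ell_{F_r}+\varepsilon\ell_{F_{r-1}}+\dots+\varepsilon^{r-1}\ell_{F_1},\qquad h=\ell_{F_r}+\ell_{\{q\}},\]
choosing any $q\notin F_r$ if none is given. When $\varepsilon=0$, the quotient $g/h$ equals $0$ on $F_r$, equals $1$ at $q$, and lies strictly between these values elsewhere on $P$. A sufficiently small $\varepsilon>0$, followed by a small generic perturbation of $g$, gives (iii).
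\end{proof}

Given an ordering of the vertices, let $m_P(v)$ be the number of corners of $P$ at $v$ with both members preceding $v$. This is the number of $2$-faces of $P$ having a peak at $v$. Define $m_Q(v)$ in the same way.

\begin{lemma}\label{lem:local}
For a sweep of $P$, we have $m_Q(v)\le m_P(v)$ at every tame vertex $v$.
\end{lemma}

\begin{proof}
We may assume that $v$ is polygonal in both polytopes with the same base, and we need only count the corners inside the base. Let $D$ be the set of members of the base which precede $v$. If $D$ is empty or the whole base, the two counts agree. Otherwise $D$ contains exactly $|D|-1$ corners of $P$, by Lemma~\ref{lem:sweep}(ii). It contains at most $|D|-1$ corners of $Q$, since a proper subset of a cycle induces a forest.
\end{proof}

Let $Z$ be a set of at most one vertex. Call a sweep, of either polytope, \emph{admissible for $Z$} if the vertex in $Z$, if any, comes last, and every vertex outside $Z$ which is not tame has at most one earlier neighbour.

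\begin{lemma}\label{lem:count}
Suppose that $Q$ has a sweep admissible for $Z$. Let $C$ be a $2$-face of $P$ which is disjoint from $Z$, and whose vertices form an initial segment of a sweep of $P$ admissible for $Z$. Then $C$ is a $2$-face of $Q$.
\end{lemma}

\begin{proof}
Let $n_P$ and $n_Q$ be the numbers of $2$-faces of $P$ and $Q$ disjoint from $Z$. For the given sweep of $P$ we have
\begin{equation}\label{eq:count}
n_P=\sum_{v\notin Z}m_P(v)\ge\sum_{v\notin Z}m_Q(v)\ge n_Q.
\end{equation}
The equality follows from Lemma~\ref{lem:sweep}(i), since a $2$-face meeting $Z$ has its peak there. The first inequality holds term by term: use Lemma~\ref{lem:local} at tame vertices, and note that both terms vanish at the others. The second inequality holds because every cycle has a peak. An admissible sweep of $Q$ gives $n_Q\ge n_P$ in the same way, so equality holds throughout \eqref{eq:count}.

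It follows that $m_Q(v)=m_P(v)$ for all $v\notin Z$. It also follows that a $2$-face of $Q$ with a peak outside $Z$ is disjoint from $Z$ and has no other peak.

Let $w$ be the last vertex of $C$. The graph of $C$ is an induced cycle, so the earlier neighbours of $w$ are precisely its two neighbours in $C$. Thus $m_Q(w)=m_P(w)=1$, and some $2$-face $C'$ of $Q$ has a peak at $w$. As this is its only peak, $w$ is the last vertex of $C'$. Hence all vertices of the cycle $C'$ lie in the induced cycle $C$, and $C'=C$.
\end{proof}

The way the two exceptional vertices are handled in the next proof comes from \cite{Doo,DNPUY}.

\begin{theorem}\label{thm:twofaces}
Let $P$ and $Q$ be $d$-polytopes with the same graph. If all but at most two vertices are tame, then $P$ and $Q$ have the same $2$-faces.
\end{theorem}

\begin{proof}
Choose distinct vertices $p$ and $q$ so that all other vertices are tame. We first show that $p$ and $q$ are tame too.

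Let $C$ be a $2$-face of $P$ containing $p$ but not $q$. Lemma~\ref{lem:sweep}(iii) provides a sweep of $P$ which begins with $p$, continues with the rest of $C$, and ends with $q$. It also provides a sweep of $Q$ from $p$ to $q$. Both are admissible for $\{q\}$, so $C$ is a $2$-face of $Q$ by Lemma~\ref{lem:count}. By symmetry, the $2$-faces containing exactly one of $p$ and $q$ are the same in $P$ and $Q$.

Suppose that $pq$ is an edge. A sweep beginning with $p$ and $q$ is admissible for the empty set. Any $2$-face containing $p$ and $q$ contains the edge $pq$, so it is an initial segment of such a sweep. By Lemma~\ref{lem:count} these $2$-faces also agree, and therefore so do the corners at $p$ and at $q$.

Suppose instead that $pq$ is not an edge. Then each polytope has at most one $2$-face containing both vertices. So each of the graphs of $P/p$ and $Q/p$ has at most one edge which is absent from the other. For $x\in N(p)$, the degree of $x$ in $P/p$ is the number of $2$-faces through $px$, which is also the degree of $p$ in $P/x$. Since $x$ is tame, this number is the same for $Q$. Thus each vertex has the same degree in the two graphs, and this forces the graphs to coincide. The same argument applies at $q$.

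Now every vertex is tame, and every sweep is admissible for the empty set. Each $2$-face of either polytope is an initial segment of one of its sweeps, so Lemma~\ref{lem:count} completes the proof.
\end{proof}

In dimension three, every nonsimple vertex is polygonal and its base is its whole neighbourhood. So Theorem~\ref{thm:twofaces} includes Whitney's theorem \cite{Whi} that the graph of a $3$-polytope determines its faces.

\begin{remark}\label{rmk:prism}
Lemma~\ref{lem:local} does not extend to arbitrary vertex figures. A plane can cut off three vertices of a triangular prism which span only two edges, while the same three labels form a triangle in another prism. This is why our method allows only two vertices of unrestricted type, one for each end of a sweep.
\end{remark}

To pass from $2$-faces to facets we move along edges, as is done for simple polytopes in \cite{BM} and \cite[Prop.~1]{Kai}. Without exceptional vertices, the conclusion of the next lemma also follows from Joswig's theorem.

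\begin{lemma}\label{lem:facets}
Suppose that $P$ and $Q$ have the same $2$-faces, and that $P/v$ and $Q/v$ have the same faces for all but at most two vertices $v$. Then $P$ and $Q$ have the same faces.
\end{lemma}

\begin{proof}
It suffices to compare facets, so we may assume that $d\ge4$. Call $v$ \emph{ordinary} if $P/v$ and $Q/v$ have the same faces. Say that a facet of $P$ and a facet of $Q$ \emph{agree} at $v$ if they both contain $v$ and contain the same neighbours of $v$. A facet through an ordinary vertex agrees there with a facet of the other polytope. Facets which agree at $v$ contain the same $2$-faces through $v$.

Let $F$ and $F'$ be facets of $P$ and $Q$ which agree at $v$, and let $x$ be an ordinary neighbour of $v$ in $F$. Let $F''$ be the facet of $P$ agreeing with $F'$ at $x$. All three facets contain the same $2$-faces through $vx$. A facet is affinely spanned by its $2$-faces through any one of its edges, so $F''=F$. That is, $F$ and $F'$ also agree at $x$.

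Given a facet $F$ of $P$, choose $F'$ to agree with it at one ordinary vertex. The graph of $F$ is $3$-connected by Balinski's theorem \cite{Bal}. Hence its ordinary vertices induce a connected subgraph, and any other vertex of $F$ is adjacent to one of them. So $F$ and $F'$ agree at every ordinary vertex of $F$, and every vertex of $F$ lies in $F'$. The reverse inclusion follows by exchanging the roles of the polytopes.
\end{proof}

\section{Reconstruction: graphs with edge valences}

We can now combine the two preceding sections.

\begin{theorem}\label{thm:main}
Let $P$ be an almost simple $d$-polytope. Then $P$ is determined by its graph and the valences of its edges.

For every $d\ge4$, Perles' pair shows that the valences cannot be omitted.
\end{theorem}

\begin{proof}
Let $Q$ be a $d$-polytope with the same graph and the same valences. By Lemma~\ref{lem:valences}, each nonsimple vertex $v$ is of one of three kinds.
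\begin{enumerate}[(a)]
\item The two classes have different sizes, and they are the same in $P$ and $Q$.
\item In both polytopes the classes have size two, and their union is the same.
\item In both polytopes $v$ is balanced, and the union of the classes is the same.
\end{enumerate}
In cases (a) and (c) the corners at $v$ agree, by Lemma~\ref{lem:classes}(ii). In case (b) the vertex is polygonal in both polytopes with the same base. So every vertex is tame, and Theorem~\ref{thm:twofaces} shows that $P$ and $Q$ have the same $2$-faces. In case (b) the classes are the two pairs which are not corners, so they too are the same in $P$ and $Q$.

Let $U$ be the set of nonsimple vertices at which $P$ and $Q$ have different classes. All its members are of kind (c). If $U$ is nonempty, Proposition~\ref{prop:escape} gives a vertex $v\in U$ and a vertex $x\notin U$ which lies in a class at $v$, in $P$ and therefore also in $Q$. The bijection $\varphi$ for the edge $vx$ depends only on the $2$-faces, so it is the same in both polytopes. The classes at $x$ are also the same. By Lemma~\ref{lem:edge}(i), the classes at $v$ are the same, which is a contradiction.

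Hence $U$ is empty. By Lemma~\ref{lem:classes}(i), the vertex figures $P/v$ and $Q/v$ have the same faces for every $v$, and Lemma~\ref{lem:facets} applies.
\end{proof}

This proof compares two polytopes, but it can be turned into an algorithm. The idea of finding $2$-faces as an optimal packing of cycles is due to Joswig, Kaibel and K\"orner \cite{JKK}, and that of solving the packing problem by linear programming is due to Friedman \cite{Fri}. We add constraints which let the program find the unknown corners.

\begin{theorem}\label{thm:algorithm}
Given $d$ and the graph and edge valences of an almost simple $d$-polytope $P$, the vertex sets of its facets can be computed in time polynomial in the number of vertices, even when $d$ is not fixed.
\end{theorem}

\begin{proof}
A \emph{tour} is a closed walk $v_1\ldots v_k$ in the graph with $v_{i-1}\ne v_{i+1}$ for all $i$, indices being read modulo $k$. We do not distinguish tours which differ only in their starting point or direction. Suppose that finitely many tours are given nonnegative weights. The \emph{load} on a pair $\{x,y\}\subseteq N(v)$ is the total weight with which the tours pass through $xvy$, in either direction and counted with multiplicity. Call the weighting a \emph{packing} if the following hold at every vertex.
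\begin{enumerate}[(1)]
\item Every pair of neighbours has load at most $1$.
\item If the classes satisfy $2=|A|<|B|$, then the pair $A$ has load $0$.
\item If $|A|=|B|=2$, then the pairs within any three members of $A\cup B$ have total load at most $2$, and the pairs within $A\cup B$ have total load at most $4$.
\end{enumerate}
By Lemma~\ref{lem:valences}, these constraints can be written down from the input. Let $f_2$ be the number of $2$-faces of $P$.

\begin{claim}\label{cl:packing}
A packing has total weight at most $f_2$. The only packing with total weight $f_2$ gives weight $1$ to each $2$-face.
\end{claim}

Giving weight $1$ to each $2$-face does define a packing. Take any packing and any sweep of $P$, and let $L(v)$ be the total load on pairs of earlier neighbours of $v$. Lemmas~\ref{lem:classes}(ii) and~\ref{lem:sweep}(ii), together with the constraints, give $L(v)\le m_P(v)$. Each tour has at least one peak, and $\sum_vL(v)$ counts peaks with their weights and multiplicities. So the total weight is at most
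\[\sum_vL(v)\le\sum_vm_P(v)=f_2.\]
Suppose that equality holds. Then, for every sweep, each tour of positive weight has just one peak, and $L(v)=m_P(v)$ for all $v$. Choose a sweep in which a given $2$-face $C$ is initial, and let $w$ be the last vertex of $C$. Then $L(w)=1$. A tour contributing to $L(w)$ has its only peak at $w$, so it stays inside the induced cycle $C$ and goes round it exactly once. Thus $C$ has weight $1$. The $2$-faces account for all the weight, and the claim is proved.

We find this packing with a linear program of polynomial size. Form the digraph whose nodes are the ordered pairs $(u,v)$ of adjacent vertices, with an arc from $(u,v)$ to $(v,w)$ whenever $w\ne u$. Its directed cycles are tours. For each node $e$, introduce a nonnegative circulation $\psi_e$ on this digraph. Impose (1)--(3), taking the load on $\{x,y\}\subseteq N(v)$ to be the combined flow of all the circulations on the two arcs corresponding to $xvy$. Maximise the sum over $e$ of the flow of $\psi_e$ through $e$.

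Each circulation can be decomposed in polynomial time into weighted directed cycles without repeated nodes. This produces a packing whose total weight is at least the value of the objective. The value $f_2$ is attained by orienting each $2$-face and assigning it to one of its own nodes. By Claim~\ref{cl:packing}, decomposing any optimal solution therefore lists the $2$-faces. An optimal solution can be found in polynomial time \cite{Sch}.

We now know the classes at every nonsimple vertex which is not balanced. As long as some vertices have unknown classes, Proposition~\ref{prop:escape} and Lemma~\ref{lem:edge}(i) allow us to find the classes at one more of them. Lemma~\ref{lem:classes}(i) then describes the facets through each vertex, of which there are at most $(d+1)^2$. Finally we trace each facet along its edges, as in the proof of Lemma~\ref{lem:facets}.
\end{proof}

\section{Reconstruction from the graph alone}

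A vertex with enough simple neighbours displays its valences in the graph. In that situation we can also afford two vertices of arbitrary degree.

\begin{theorem}\label{thm:graph}
Let $P$ be a $d$-polytope in which every nonsimple vertex, with at most two exceptions, has degree $d+1$ and at least four simple neighbours. Then $P$ is determined by its graph.

For $d\ge4$, Perles' pair shows that four cannot be replaced by two.
\end{theorem}

\begin{proof}
Let $Q$ be a $d$-polytope with the same graph, and let $v$ be a nonsimple vertex which is not exceptional. In either polytope, the edges from $v$ to its simple neighbours have valence $d-1$. By Lemma~\ref{lem:classes}(iii), each simple neighbour lies in a class of size two. So both classes have size two, and their union is the set of simple neighbours. Hence $v$ is polygonal in $P$ and $Q$ with the same base.

By Theorem~\ref{thm:twofaces}, the polytopes have the same $2$-faces. They then have the same classes at $v$, by Lemma~\ref{lem:classes}(ii). So their vertex figures agree except possibly at two vertices, and Lemma~\ref{lem:facets} finishes the proof.
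\end{proof}

\begin{remark}
Theorem~\ref{thm:graph} plainly contains Theorem~\ref{thm:known}(i). It also contains Theorem~\ref{thm:known}(ii). By the structure theorems of \cite{PUYexcess}, recalled in \cite[Sec.~4]{PUY}, a $d$-polytope with excess at most $d-1$ and more than two nonsimple vertices is almost simple. Its nonsimple vertices are then the vertices of a $(d-3)$-simplex face, or of a quadrilateral face with $d=5$. In either case each of them has exactly four simple neighbours.

On the other hand, the hypothesis allows arbitrarily large excess in every dimension. Truncate $m$ pairwise nonadjacent vertices of a simple $d$-polytope. In each new simplex facet choose a vertex $u$. Cut it off by the hyperplane through $d-2$ other vertices of that facet and the midpoints of the two remaining edges at $u$. The result has $m(d-2)$ nonsimple vertices, each with degree $d+1$ and four simple neighbours.
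\end{remark}

In dimension four, a parity argument recovers the valences in further cases.

\begin{corollary}
An almost simple $4$-polytope whose nonsimple vertices induce a forest is determined by its graph.
\end{corollary}

\begin{proof}
At a nonsimple vertex the classes have sizes $2$ and $2$, or $2$ and $3$. By Lemma~\ref{lem:classes}(iii), the vertex meets one or three edges of valence four, and its other edges have valence three. All edges of valence four lie in the forest. For two $4$-polytopes with this graph, the edges having valence four in exactly one of them therefore form a subgraph of the forest in which every degree is even. Such a subgraph has no edges. So the valences agree, and Theorem~\ref{thm:main} applies.
\end{proof}

We finish with the local version of Theorem~\ref{thm:known}(ii).

\begin{corollary}
Let $P$ be an almost simple $d$-polytope in which every connected set of nonsimple vertices has at most $d-1$ members. Then $P$ is determined by its graph.

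This is best possible for every $d\ge4$, since the polytopes in Perles' pair are almost simple and have exactly $d$ nonsimple vertices.
\end{corollary}

\begin{proof}
By Whitney's theorem we may assume that $d\ge4$. A nonsimple vertex $v$ has at most $d-2$ nonsimple neighbours, and so at least three simple ones. As in the proof of Theorem~\ref{thm:graph}, both classes at $v$ have size two. By Lemma~\ref{lem:classes}(i), the edges from $v$ to its $d-3$ free neighbours span a $(d-3)$-face $T(v)$ which lies in four facets. A $(d-3)$-face containing a simple vertex, or an edge of valence $d-1$, lies in only three facets. So every vertex $w$ of $T(v)$ is nonsimple, and all its neighbours in $T(v)$ are free neighbours of $w$. It follows that $T(w)=T(v)$. Hence any two of these faces are equal or disjoint.

Suppose that a vertex $y$ in a class at $v$ is nonsimple. Since $y\notin T(v)$, the faces $T(v)$ and $T(y)$ are disjoint, and they are joined by the edge $vy$. Their vertices form a connected set of at least $2(d-2)\ge d$ nonsimple vertices, contrary to the hypothesis. So every nonsimple vertex has four simple neighbours, and Theorem~\ref{thm:graph} applies.
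\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{BB} G.~Blind and R.~Blind, \emph{The almost simple cubical polytopes}, Discrete Math. \textbf{184} (1998), 25--48.

\bibitem{BM} R.~Blind and P.~Mani-Levitska, \emph{Puzzles and polytope isomorphisms}, Aequationes Math. \textbf{34} (1987), 287--297.

\bibitem{BCGMP} M.-C. Brandenburg, J.~Curtis, C.~Giardino, C.~Meroni and A.~Padrol, \emph{Reconstruction of slices of cubes}, arXiv:2610.09939.

\bibitem{Doo} J.~Doolittle, \emph{Reconstructing nearly simple polytopes from their graph}, arXiv:1701.08334.

\bibitem{DNPUY} J.~Doolittle, E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{On the reconstruction of polytopes}, Discrete Comput. Geom. \textbf{61} (2019), 285--302.

\bibitem{Fri} E.~J. Friedman, \emph{Finding a simple polytope from its graph in polynomial time}, Discrete Comput. Geom. \textbf{41} (2009), 249--256.

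\bibitem{Gru} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics 221, Springer, New York, 2003.

\bibitem{Jos} M.~Joswig, \emph{Reconstructing a non-simple polytope from its graph}, Polytopes---combinatorics and computation, DMV Sem. 29, Birkh\"auser, Basel, 2000, 167--176.

\bibitem{JKK} M.~Joswig, V.~Kaibel and F.~K\"orner, \emph{On the $k$-systems of a simple polytope}, Israel J. Math. \textbf{129} (2002), 109--117.

\bibitem{JZ} M.~Joswig and G.~M. Ziegler, \emph{Neighborly cubical polytopes}, Discrete Comput. Geom. \textbf{24} (2000), 325--344.

\bibitem{Kai} V.~Kaibel, \emph{Reconstructing a simple polytope from its graph}, arXiv:math/0202103.

\bibitem{Kal} G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.

\bibitem{PUYexcess} G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{The excess degree of a polytope}, arXiv:1703.10702.

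\bibitem{PUY} G.~Pineda-Villavicencio, J.~Ugon and D.~Yost, \emph{Polytopes close to being simple}, arXiv:1704.00854.

\bibitem{Sch} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\bibitem{Whi} H.~Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. \textbf{54} (1932), 150--168.

\end{thebibliography}

\end{document}
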